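\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.1cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{A universal uniqueness threshold for stationary\\ Navier-Stokes flows past a circular obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A planar viscous fluid, with constant velocity prescribed on the boundary of a container, flows past a circular obstacle. For rectangular channels, Gazzola, Sperone and Weth gave a bound on the Reynolds number below which the stationary flow is unique. Their bound tends to zero when the channel becomes long and when its walls approach the obstacle. We prove that uniqueness holds below an absolute constant. The constant is the same for all rectangles and, in fact, for all bounded convex containers, including the disks used in Leray's method of invading domains. The proof replaces the Sobolev inequality with an anisotropic estimate for the convective term, whose constant does not depend on the container.
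\end{abstract}

\section{Introduction}

A cylinder placed across a slow stream produces a steady pattern, symmetric about the axis of the stream. This symmetry is observed to fail only when the Reynolds number is large enough. One does not expect a longer or wider tank to break the symmetry of an arbitrarily slow flow. Yet the usual conditions for uniqueness of stationary flows involve Sobolev constants and norms of extensions of the boundary data, and they deteriorate with the geometry.

Let $B_r\subset\R^2$ be the open disk of radius $r$ centered at the origin. By a \emph{container} we mean a bounded convex open set $Q\supset\overline{B_1}$. The fluid occupies $\Omega\doteq Q\setminus\overline{B_1}$, and its velocity $u$ and pressure $p$ satisfy
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&-\eta\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad \nabla\cdot u=0\quad\text{in }\Omega,\\
&u=(U,0)\ \text{ on }\partial Q,\qquad u=(0,0)\ \text{ on }\partial B_1 .
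\end{aligned}\right.
\end{equation}
Here $\eta>0$ is the viscosity and $U>0$ is the speed of the stream. We call $\lambda\doteq U/\eta$ the Reynolds number. The main examples are the channels $Q_R=(-R,R)\times(-h,h)$, with $R\ge h>1$, and the disks $B_R$.

For the channels, Gazzola, Sperone and Weth \cite[Theorem 4.1 and Corollary 4.1]{GSW}, building on \cite{GS}, proved uniqueness and symmetry when $\lambda<\overline{\rm Re}(R,h)$. The function $\overline{\rm Re}$ is explicit. It is of order $R^{-1/4}$ as $R\to\infty$, and it tends to zero as $h\to1$. They also showed that no choice of solenoidal extension in their criterion improves the rate $R^{-1/4}$. For a Poiseuille flow in an infinite channel, Bonheure, Galdi and Gazzola \cite{BGG} obtained a threshold that is independent of the position of the obstacle but depends on the width of the channel. See \cite{GKRS} for systems of unbounded channels.

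For $Q=B_R$, problem \eqref{ns} is Leray's approximation \cite{Leray} of the exterior problem. At small Reynolds numbers, the exterior problem was solved by Finn and Smith \cite{FS}. Korobkov and Ren proved that its solution is unique among those with finite Dirichlet integral \cite{KR1}, and that Leray's limit solutions attain the prescribed velocity at infinity \cite{KR2}. Forced flows in the whole plane are treated in \cite{GKR}. These theorems concern the limit problem. To our knowledge, uniqueness for \eqref{ns} below a threshold independent of the size of $Q$ was not known, either for disks or for rectangles. One is thus led to ask:
\begin{center}
Is there a positive Reynolds number below which \eqref{ns} is uniquely solvable in every container?
\end{center}
We prove that there is. Our main result, Theorem \ref{main}, provides \emph{an absolute constant $\lambda_0>0$ such that \eqref{ns} has exactly one weak solution for every container $Q$ and every $\lambda\le\lambda_0$}. In particular, this covers the whole range $R\ge h>1$.

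There are two difficulties. In a large container the Dirichlet integral does not control the convective term, because of the wake. Section \ref{sec2} overcomes this by using the derivative in the direction of the stream. In a tight container the Dirichlet integral of the flow is very large, because the fluid is forced through thin gaps. This is handled in Section \ref{sec32} by local energy estimates. The consequences for the link with Sobolev minimizers proposed in \cite{GSW}, and the limits of our result, are discussed in Remarks \ref{rem1} and \ref{rem2}.

\section{Bounds for the convective term in convex domains}\label{sec2}

In this section $Q\subset\R^2$ is any bounded convex open set, and $C$ denotes absolute constants. We write $z=(x,y)$, $d(z)={\rm dist}(z,\R^2\setminus Q)$ and $\Sigma_t=\{z\in Q:d(z)<t\}$. Functions on $Q$ are extended by zero. The norms of $L^2(\R^2)$ and $L^2(E)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_E$. We set
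$$
\V(Q)\doteq\{v\in H^1_0(Q)^2:\nabla\cdot v=0\},\qquad \beta(u,v,w)\doteq\int_Q(u\cdot\nabla)v\cdot w .
$$
Every $v\in\V(Q)$ has the form $v=\nabla^\perp\psi=(-\psi_y,\psi_x)$ with $\psi\in H^2_0(Q)$, and $\|\nabla v\|=\|\nabla^2\psi\|=\|\Delta\psi\|$.

Let $d_1(z)$ and $d_2(z)$ be the distances from $z$ to $\partial Q$ along the horizontal and the vertical line through $z$. By convexity,
\begin{equation}\label{d12}
d\ge\min\{d_1,d_2\}/\sqrt2 .
\end{equation}
Applying the one-dimensional Hardy inequalities on horizontal and vertical chords, we obtain
\begin{equation}\label{hardy}
\|\phi/d\|\le C\|\nabla\phi\|\quad\forall\phi\in H^1_0(Q),\qquad \|\psi/d^2\|\le C\|\nabla^2\psi\|\quad\forall\psi\in H^2_0(Q).
\end{equation}
A horizontal chord meets $\{d_1<t\}$ in a set of length at most $2t$, and likewise for vertical chords and $d_2$. Hence \eqref{d12} also gives
\begin{equation}\label{layer}
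|\Sigma_t\cap B_r(z)|\le Ctr\qquad\forall z\in\R^2,\ \ \forall t,r>0 .
\end{equation}
We use the mixed norms
$$
M_1(f)^2\doteq\int_\R\sup_y|f|^2\,dx,\qquad M_2(f)^2\doteq\int_\R\sup_x|f|^2\,dy,\qquad N(f)\doteq\sup_x\|f(x,\cdot)\|_{L^2(\R)},
$$
where the suprema are essential. They satisfy $N\le M_2$ and
\begin{equation}\label{mixed}
\int|f_1f_2f_3|\le N(f_1)M_1(f_2)\|f_3\|,\qquad M_i(f)^2\le\|f\|\,\|\nabla f\|\quad\forall f\in H^1(\R^2).
\end{equation}
We fix nonnegative functions $\rho\in C_c^\infty(B_1)$, radial, and $\mu\in C^\infty_c(-1,1)$, even, both of integral one. We put $\rho_s=s^{-2}\rho(\cdot/s)$ and $\mu_s=s^{-1}\mu(\cdot/s)$. We also fix $\vartheta\in C_c^\infty(B_2)$ with $\vartheta=1$ in $B_1$.

We first estimate a harmonic function by its values near $\partial Q$. The statement is a form of Carleson's embedding theorem \cite{Carleson}, and the tools are classical, see \cite{Stein} and, for Green functions of convex domains, \cite{Fromm}. We give the proof because the constant must not depend on $Q$.

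\begin{proposition}\label{harm}
Let $g$ be harmonic in $Q$, with $\|g\|_{\Sigma_8}\le1$. Put $g^*\doteq|g|+d|\nabla g|$ on $\{d\ge5\}$ and $g^*\doteq0$ elsewhere. Then
$$
\|d\,\nabla g\|_{\Sigma_5}+\int_{\{d\ge3\}}d\,|\nabla g|^2+M_1(g^*)+M_2(g^*)\le C .
$$
\end{proposition}

\begin{proof}
The first term is bounded by the interior gradient estimate on the disks $B_{d(z)/2}(z)$ and Fubini's theorem.

For the second, fix a smooth $F$ with $F=0$ on $[0,1]$, $F'\ge0$, and $F'=1$ on $[2,\infty)$. The function $d$ is concave, hence superharmonic, in $Q$, and $|\nabla d|=1$ a.e. Therefore
$$
2\int F(d)|\nabla g|^2=\int F(d)\Delta(g^2)=-\int\nabla d\cdot\nabla\big(F'(d)g^2\big)+\int F''(d)g^2\le C .
$$
It remains to note that $F(t)\ge t/3$ for $t\ge3$.

Let $G$ be the Green function of $Q$. We claim that
\begin{equation}\label{green}
G(z,z')\le\frac{C\,d(z)}{|z-z'|^2}\qquad\text{if }d(z')\le2\text{ and }d(z)\ge4 .
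\end{equation}
Comparison with the supporting half-plane of $Q$ closest to $z'$ gives
$$
G(z'',z')\le\frac1{4\pi}\log\left(1+\frac{8(2+|z''-z'|)}{|z''-z'|^2}\right)\le\frac2{|z''-z'|}\qquad\text{if }|z''-z'|\ge1 .
$$
Let $r=|z-z'|\ge2$. If $r\le4d(z)$, then \eqref{green} follows. Otherwise, let $z_0\in\partial Q$ be closest to $z$. In $Q\cap B_{r/2}(z_0)$ the function $G(\cdot,z')$ is harmonic and at most $8/r$, and it vanishes on $\partial Q$. This set lies in a half-disk whose axis passes through $z$. The harmonic measure at $z$ of the semicircle is $\frac4\pi\arctan(2d(z)/r)$, so the maximum principle yields \eqref{green}.

Let $\chi=\rho_{1/2}*\mathbf 1_{\{d>3/2\}}$ and $q=\Delta(\chi g)=g\Delta\chi+2\nabla\chi\cdot\nabla g$. Then $q$ is supported in $\{1\le d\le2\}$ and $\|q\|\le C$. Moreover, $g(z)=-\int G(z,z')q(z')\,dz'$ if $d(z)\ge4$. For $d(z)\ge5$, we use \eqref{green} and the gradient estimate in $B_{d(z)/5}(z)$ to obtain
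$$
g^*(z)\le C\int\frac{d(z)|q(z')|}{|z-z'|^2}\,dz'\le C\,mq(z),\qquad mq(z)\doteq\sup_{r>0}\frac1r\int_{B_r(z)}|q| .
$$
The second inequality follows by a dyadic decomposition, since $|z-z'|\ge3d(z)/5$ on the support of $q$.

Now consider the sublinear operator $q\mapsto\sup_y mq(\cdot,y)$. By \eqref{layer}, it is bounded from $L^\infty(\Sigma_3)$ to $L^\infty(\R)$. The set where it exceeds $t$ is covered by the projections of the disks $B_r(z)$ with $tr<\int_{B_r(z)}|q|$. By Vitali's covering lemma, this set has length at most $10\|q\|_{L^1}/t$. The Marcinkiewicz theorem gives $M_1(mq)\le C\|q\|$. The same argument applies to $M_2$.
\end{proof}

For $v\in\V(Q)$ and $r>0$ we introduce the seminorm
$$
K_r(v)\doteq\sup\left\{\left|\int\partial_xv\cdot\varphi\right| \ :\ \varphi\in\V(Q),\ \ \varphi=0\text{ in }B_r,\ \ \|\nabla\varphi\|\le1\right\}.
$$
It is finite, since $\partial_xv=\nabla^\perp v_2$ and hence
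\begin{equation}\label{J}
J(\Phi)\doteq\int\partial_xv\cdot\nabla^\perp\Phi=\int\nabla v_2\cdot\nabla\Phi=-\int v_2\Delta\Phi\qquad\forall\Phi\in H^2_0(Q).
\end{equation}
The purpose of this section is the following inequality.

\begin{theorem}\label{conv}
There is an absolute constant $C_*$ such that, for every bounded convex open set $Q$, every $r>0$, and all $v\in\V(Q)$ and $\varphi\in H^1_0(Q)^2$,
\begin{equation}\label{key}
|\beta(v,v,\varphi)|\le C_*\|\nabla v\|\big(r\|\nabla v\|+K_r(v)\big)\|\nabla\varphi\| .
\end{equation}
\end{theorem}

\begin{proof}
Assume $v\ne0$ and put $L=r+K_r(v)/\|\nabla v\|$, so that $K_L(v)\le K_r(v)\le L\|\nabla v\|$. Replace $Q$ by $Q/L$ and $v(z)$ by $v(Lz)/\|\nabla v\|$. It then suffices to prove that $|\beta(v,v,\varphi)|\le C$ when
$$
\|\nabla v\|\le1,\qquad K_1(v)\le1,\qquad\|\nabla\varphi\|\le1 .
$$

\emph{Step 1: a decomposition of $v_2$.} Let $\Phi\in H^2_0(Q)$. Put $c=\int\rho\Phi$ if $B_2\subset Q$, and $c=0$ otherwise. Then $\Phi_1\doteq\vartheta(\Phi-c)$ belongs to $H^2_0(Q)$ and
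$$
\|\Phi_1\|_{H^2}\le C\Big(\|\Delta\Phi\|+\Big|\int\rho\nabla\Phi\Big|\Big).
$$
In the first case this is the Poincar\'e inequality in $B_2$. In the second it follows from \eqref{hardy}, because $d\le4$ in $B_2$. Since $\nabla(\Phi-\Phi_1)=0$ in $B_1$, we have
$$
|J(\Phi)|\le\|\nabla\Phi_1\|+\|\nabla^2(\Phi-\Phi_1)\|\le C\Big(\|\Delta\Phi\|+\Big|\int\rho\nabla\Phi\Big|\Big).
$$
By the Riesz theorem in $L^2(Q)\times\R^2$, we can write $J(\Phi)=-\int f\Delta\Phi+a\cdot\int\rho\nabla\Phi$ with $\|f\|+|a|\le C$. By \eqref{J}, this means that $\Delta(v_2-f)=a\cdot\nabla\rho$ in $Q$. Thus
\begin{equation}\label{dec}
v_2=f+g+k\quad\text{in }Q,\qquad k\doteq a\cdot\nabla\Big(\frac1{2\pi}\log|\cdot|*\rho\Big),
\end{equation}
where $g\in L^2(Q)$ is harmonic. The function $k$ is defined on $\R^2$ and satisfies
\begin{equation}\label{k}
|k|\le\frac C{1+|z|},\qquad|\nabla k|\le\frac C{(1+|z|)^2},\qquad\big|\widehat{\partial_yk}\big|\le C .
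\end{equation}
Applying \eqref{layer} to the disks $B_{2^j}$ gives $\|k\|_{\Sigma_8}\le C$, while \eqref{hardy} gives $\|v_2\|_{\Sigma_8}\le C$. Hence $\|g\|_{\Sigma_8}\le C$, and the bounds of Proposition \ref{harm} hold for $g$.

\emph{Step 2: a bound for $v_2$.} Let $\chi=\min\{1,(d-5)_+\}$ and
$$
f_0\doteq v_2-\chi(g+k)=(1-\chi)v_2+\chi f .
$$
The second expression and \eqref{hardy} give $\|f_0\|\le C$. The first, together with \eqref{k} and Proposition \ref{harm}, gives $\|\nabla f_0\|\le C$. Since $|v_2|\le|f_0|+g^*+|k|$, we infer from \eqref{mixed} that
\begin{equation}\label{v2}
M_1(v_2)+M_2(v_2)\le C .
\end{equation}

\emph{Step 3: a bound for $v_1$.} We claim that
\begin{equation}\label{v1}
N(v_1)\le C .
\end{equation}
Write $v=\nabla^\perp\psi$ and $\omega=\Delta\psi=\partial_xv_2-\partial_yv_1$. For $c\in\R$, let $S=Q\cap\{c<x<c+1\}$ and $\gamma(x)=\min\{1,(c+1-x)_+\}$. Multiplying the identity $\partial_x(v_1^2-v_2^2)+2\partial_y(v_1v_2)=-2v_2\omega$ by $\gamma$ and integrating, we find
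$$
\int_Sv_1^2=\int_Sv_2^2-2\int_Q\gamma(f+g+k)\,\omega .
$$
The first term on the right and the term containing $f$ are bounded by $C$. By \eqref{k} and \eqref{v2},
$$
\left|\int\gamma k\omega\right|=\left|\int_Skv_2-\int\gamma(v_2\partial_xk-v_1\partial_yk)\right|\le C+CN(v)\int_\R\frac{dx}{(1+|x|)^{3/2}}\le C\big(1+N(v_1)\big).
$$
Since $g$ is harmonic,
$$
\left|\int\gamma g\omega\right|=\left|\int_S(gv_2-\psi\,\partial_xg)\right|\le\|g\|_S\|v_2\|_S+\|d\,\nabla g\|_S\|\psi/d\|_S .
$$
The equality is Green's formula for $\psi\in C_c^\infty(Q)$. It extends to $H^2_0(Q)$ because $g$ and $d\,\nabla g$ belong to $L^2(Q)$.

Splitting $S$ into its parts inside and outside $\Sigma_5$, we get $\|g\|_S+\|d\,\nabla g\|_S\le C+2M_2(g^*)\le C$. Moreover, $|\psi|\le d_1\sup_x|v_2|$, and Hardy's inequality on vertical chords gives $\|\psi/d_2\|_S\le2\|v_1\|_S$. By \eqref{d12} and \eqref{v2}, we obtain $\|\psi/d\|_S\le C(1+N(v_1))$. Altogether, $\int_Sv_1^2\le C(1+N(v_1))$.

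For $x\in(c,c+1)$ it follows that
$$
\int_\R v_1(x,y)^2\,dy\le\int_Sv_1^2+2\int_S|v_1\partial_xv_1|\le C\big(1+N(v_1)\big).
$$
Since $c$ is arbitrary and $N(v_1)<\infty$, this proves \eqref{v1}.

\emph{Step 4: the square of $v_1$.} Integration by parts gives
$$
-\beta(v,v,\varphi)=\int v_1^2\,\partial_x\varphi_1+\int v_1v_2(\partial_y\varphi_1+\partial_x\varphi_2)+\int v_2^2\,\partial_y\varphi_2 .
$$
The last two integrals are bounded by \eqref{mixed}, \eqref{v2} and \eqref{v1}. To bound the first, we decompose $\phi\doteq\varphi_1$ into scales and regularize $v_1$ at each scale. Below, $s$ ranges over $\{1,2,4,\dots\}$ and $E_s\doteq\{d\ge5s\}$.

Put $\phi^s=\rho_s*(\mathbf 1_{\{d>6s\}}\phi)$ and $\phi_s=\phi^s-\phi^{2s}$. Then $\phi_s$ is supported in $E_s$, and $\phi^1=\sum_s\phi_s$ is a finite sum. We have
$$
\phi_s=(\rho_s-\rho_{2s})*\phi-\rho_s*(\mathbf 1_{\{d\le6s\}}\phi)+\rho_{2s}*(\mathbf 1_{\{d\le12s\}}\phi).
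$$
Let $c_s=s^{-1}\|\phi_s\|+\|\nabla\phi_s\|+s\|\nabla^2\phi_s\|$. Plancherel's theorem for the first term and Young's inequality for the other two give
$$
\sum_sc_s^2\le C\|\nabla\phi\|^2+C\sum_ss^{-2}\|\phi\|^2_{\{d\le12s\}}\le C\|\nabla\phi\|^2+C\|\phi/d\|^2\le C .
$$
Similarly, $\|\phi-\phi^1\|_{H^1(\R^2)}\le C$. By \eqref{mixed},
\begin{equation}\label{phis}
M_1(\phi-\phi^1)\le C,\qquad M_1(\phi_s)\le s^{1/2}c_s,\qquad M_1(\partial_x\phi_s)\le s^{-1/2}c_s .
\end{equation}

Let $P_s$ denote convolution in $y$ with $\mu_{\sqrt s}$, and let $*_x$ denote convolution in $x$. Put $b_s=\mu_s*_xP_sv_1$, so that $N(b_s)\le N(v_1)\le C$. We claim that
\begin{equation}\label{bs}
\sum_s\Big(s^{-1}\|v_1-b_s\|^2_{E_s}+s\|\partial_xb_s\|_{E_s}^2\Big)\le C .
\end{equation}
Since $\mu$ is even, Plancherel's theorem gives $\sum_ss^{-1}\|v_1-P_sv_1\|^2\le C\|\partial_yv_1\|^2\le C$. The function $\kappa(t)=\mathbf 1_{\{t>0\}}-\int_{-\infty}^t\mu$ is bounded and supported in $[-1,1]$. With $\kappa_s=s^{-1}\kappa(\cdot/s)$, the identity $\partial_xv_1=-\partial_yv_2$ yields
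$$
P_sv_1-b_s=-s\,\kappa_s*_xP_s\partial_yv_2,\qquad\partial_xb_s=-\mu_s*_xP_s\partial_yv_2 .
$$
So it is enough to bound $\sum_ss\|\nu_s*_xP_s\partial_yv_2\|^2_{E_s}$ for $\nu=\mu$ and $\nu=\kappa$. On $E_s$ this convolution involves only values in $\{d\ge3s\}$, so we may insert \eqref{dec}. Up to a factor $C$, the contributions of $f$, $g$ and $k$ are at most
\begin{align*}
&\sum_ss\|\partial_yP_sf\|^2\le C\|f\|^2,\\
&\sum_ss\|\nabla g\|^2_{\{d\ge3s\}}\le\int_{\{d\ge3\}}d\,|\nabla g|^2,\\
&\sum_ss\,\|\nu_s(x)\mu_{\sqrt s}(y)\|^2\le C\sum_ss^{-1/2},
\end{align*}
respectively. The first line uses Plancherel's theorem, and the third uses the last bound in \eqref{k}. All three are bounded by $C$, which proves \eqref{bs}.

Finally, we write
$$
\int v_1^2\,\partial_x\phi=-2\int v_1(\phi-\phi^1)\,\partial_xv_1+\sum_s\left[\int(v_1+b_s)\,\partial_x\phi_s\,(v_1-b_s)-2\int b_s\,\phi_s\,\partial_xb_s\right].
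$$
By \eqref{mixed}, \eqref{v1} and \eqref{phis}, the absolute value of the right-hand side is at most
$$
C+C\sum_sc_s\Big(s^{-1/2}\|v_1-b_s\|_{E_s}+s^{1/2}\|\partial_xb_s\|_{E_s}\Big).
$$
This is bounded by $C$, by \eqref{bs} and the Cauchy-Schwarz inequality.
\end{proof}

\begin{remark}
Ladyzhenskaya's inequality gives $|\beta(v,v,\varphi)|\le C\|v\|\,\|\nabla v\|\,\|\nabla\varphi\|$. By \eqref{J} we have $K_r(v)\le\|v_2\|$, so letting $r\to0$ in \eqref{key} shows that $\|v\|$ can be replaced by $\|v_2\|$. The better behavior of the transversal velocity is a familiar theme for plane exterior flows, see \cite[Chapter XII]{Galdi}. What we need here is the weaker quantity $K_r(v)$, which the equations control directly.
\end{remark}

\section{Uniqueness for the Navier-Stokes equations}

\subsection{A sufficient condition for uniqueness}

From now on $Q$ is a container, $e_1=(1,0)$, and $\V(\Omega)\doteq\{\varphi\in\V(Q):\varphi=0\text{ in }B_1\}$. Recall that
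$$
\beta(e_1+b,v,w)=-\beta(e_1+b,w,v),\qquad\beta(b,v,w)=-\beta(b,w,v)\qquad\forall b,v,w\in\V(Q).
$$
We write $u=U(e_1+v)$ and extend $u$ by zero in $B_1$.

\begin{definition}
The field $u=U(e_1+v)$ is a weak solution of \eqref{ns} if $v\in\V(Q)$, $v=-e_1$ in $B_1$, and
\begin{equation}\label{weak}
\mathcal R(v;\varphi)\doteq(\nabla v,\nabla\varphi)_{L^2}+\lambda\beta(e_1+v,v,\varphi)=0\qquad\forall\varphi\in\V(\Omega).
\end{equation}
\end{definition}

This agrees with \cite[Definition 4.1]{GSW}. The boundary datum has zero flux through each component of $\partial\Omega$. Hence a weak solution exists for every $\lambda>0$, and it determines the pressure up to a constant, see \cite[Chapter IX]{Galdi}.

Our criterion requires an extension of the boundary velocity with a small residual. The extension itself may be large. We put $\varepsilon_0\doteq1/(64C_*)$, with $C_*$ as in Theorem \ref{conv}.

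\begin{theorem}\label{crit}
Let $\lambda\le1$. Suppose that there exists $\zeta\in\V(Q)$, with $\zeta=-e_1$ in $B_1$ and $\zeta=0$ outside $B_{1/\lambda}$, such that
\begin{equation}\label{hyp}
\lambda|\beta(\varphi,\varphi,\zeta)|\le\tfrac12\|\nabla\varphi\|^2\quad\text{and}\quad|\mathcal R(\zeta;\varphi)|\le\varepsilon_0\|\nabla\varphi\|\qquad\forall\varphi\in\V(\Omega).
\end{equation}
Then the weak solution of \eqref{ns} is unique.
\end{theorem}

\begin{proof}
On $\V(Q)$ we use the norm $\|v\|_\lambda\doteq\|\nabla v\|+\lambda K_{1/\lambda}(v)$. By Theorem \ref{conv},
\begin{equation}\label{key2}
\lambda|\beta(v,v,\varphi)|\le C_*\|\nabla v\|\,\|v\|_\lambda\|\nabla\varphi\|\qquad\forall v,\varphi\in\V(Q).
\end{equation}
Let $v$ be any solution of \eqref{weak} and let $\xi=v-\zeta\in\V(\Omega)$. Testing with $\xi$ gives
$$
\|\nabla\xi\|^2=-\mathcal R(\zeta;\xi)+\lambda\beta(\xi,\xi,\zeta),
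$$
so $\|\nabla\xi\|\le2\varepsilon_0$ by \eqref{hyp}. If $\varphi\in\V(Q)$ vanishes in $B_{1/\lambda}$, then all terms containing $\zeta$ disappear from \eqref{weak}, and
\begin{equation}\label{far}
\lambda\int\partial_x\xi\cdot\varphi=-(\nabla\xi,\nabla\varphi)_{L^2}-\lambda\beta(\xi,\xi,\varphi).
\end{equation}
By \eqref{key2}, $\|\xi\|_\lambda\le2\|\nabla\xi\|+2C_*\varepsilon_0\|\xi\|_\lambda$. Therefore $\|\xi\|_\lambda\le4\|\nabla\xi\|\le8\varepsilon_0$.

Let $\zeta+\xi'$ be another solution, and put $w=\xi-\xi'$ and $\bar\xi=\xi+\xi'$. For every $t>0$,
$$
\beta(\xi,\xi,\varphi)-\beta(\xi',\xi',\varphi)=\frac14\sum_\pm\pm\,\beta\big(tw\pm\bar\xi/t,\,tw\pm\bar\xi/t,\,\varphi\big).
$$
We apply \eqref{key2} and optimize in $t$. Since $\|\bar\xi\|_\lambda\le16\varepsilon_0$, this gives
$$
\lambda|\beta(\xi,\xi,\varphi)-\beta(\xi',\xi',\varphi)|\le2C_*\|\bar\xi\|_\lambda\|w\|_\lambda\|\nabla\varphi\|\le\tfrac12\|w\|_\lambda\|\nabla\varphi\| .
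$$
Subtracting the two identities \eqref{far}, we get $\|w\|_\lambda\le2\|\nabla w\|+\frac12\|w\|_\lambda$, that is, $\|w\|_\lambda\le4\|\nabla w\|$.

Now we subtract the two identities \eqref{weak} and test with $w$. By \eqref{hyp} and \eqref{key2},
$$
\|\nabla w\|^2=\lambda\beta(w,w,\zeta)+\lambda\beta(w,w,\xi)\le\left(\tfrac12+8C_*\varepsilon_0\right)\|\nabla w\|^2=\tfrac58\|\nabla w\|^2 .
$$
Hence $w=0$.
\end{proof}

\subsection{A solenoidal extension with small residual}\label{sec32}

When the walls are far from the obstacle, the usual logarithmic cut-off provides $\zeta$. Otherwise we solve the equations in a truncated container and cut the solution off. The local energy estimates used for this are in the spirit of Ladyzhenskaya and Solonnikov \cite{LS}.

\begin{theorem}\label{ext}
There is an absolute constant $\lambda_0\in(0,1]$ such that, for every container and every $\lambda\le\lambda_0$, there exists a field $\zeta$ as in Theorem \ref{crit}.
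\end{theorem}

\begin{proof}
Fix a smooth function $\sigma$ with $\sigma=1$ on $(-\infty,0]$ and $\sigma=0$ on $[\frac12,\infty)$. For $T\ge4$, the field
$$
\zeta_T\doteq\nabla^\perp\Big(y\,\sigma\Big(\frac{\log|z|}{\log T}\Big)\Big)
$$
equals $-e_1$ in $B_1$, is supported in $B_T$, and satisfies $|\nabla\zeta_T|\le C/(|z|\log T)$. Hence $\|\nabla\zeta_T\|\le C(\log T)^{-1/2}$. We fix $T$ so that $\|\nabla\zeta_T\|\le\varepsilon_0/2$. From now on $T$ is an absolute constant.

Suppose first that $B_T\subset Q$. Every $\varphi\in\V(\Omega)$ vanishes in $B_1$, so $\|\varphi\|_{B_T}\le C\|\nabla\varphi\|$. Thus
$$
\lambda|\beta(\varphi,\varphi,\zeta_T)|\le C\lambda\|\nabla\varphi\|^2,\qquad|\mathcal R(\zeta_T;\varphi)|\le(\varepsilon_0/2+C\lambda)\|\nabla\varphi\| ,
$$
and $\zeta=\zeta_T$ has the required properties if $\lambda$ is below an absolute constant.

In the rest of the proof we assume that ${\rm dist}(0,\partial Q)<T$. Let $n$ be a positive integer, to be chosen at the end, and put
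$$
L=4^{n+1}T,\qquad Q'=Q\cap B_L,\qquad\Omega'=Q'\setminus\overline{B_1}.
$$
Constants $C_n$ depend only on $n$, while constants $C$ remain absolute.

\emph{Step 1: the geometry of the gaps.} In polar coordinates write $Q'=\{r<r_*(\theta)\}$, and let $\delta(\theta)\doteq\min\{1,r_*(\theta)-1\}$. Every supporting line of $Q'$ has distance at least one from the origin. This means that $|r_*'|\le r_*\sqrt{r_*^2-1}$ a.e., and so $|\delta'|\le4\sqrt\delta$.

We introduce the variable $\tau=\int_0^\theta d\theta'/\delta(\theta')$, whose period is $\Lambda\doteq\tau(2\pi)\ge2\pi$. Then $|\partial_\tau\delta^{-1/2}|\le2$. Since $\delta\le1$, it follows that
\begin{equation}\label{slow}
\delta(\tau')\le(1+2|\tau-\tau'|)^2\,\delta(\tau)\qquad\forall\tau,\tau'\in\R.
\end{equation}
Divide the circle into arcs $I_j$ of $\tau$-length between $\frac12$ and $1$. Choose $\tau_j\in I_j$, and put $\delta_j=\delta(\tau_j)$ and $S_j=\{r>1,\ \theta\in I_j\}$. By \eqref{slow}, $\delta_j/9\le\delta\le9\delta_j$ on $I_j$. For $b\in\V(Q')$ we define
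$$
[b]\doteq\max_j\ \delta_j\|\nabla b\|_{S_j}.
$$

The set $S_j\cap Q'$ lies in $A_j=\{1<r<1+9L\delta_j,\ \theta\in I_j\}$. In the variables $(r,\theta)$, this is a rectangle whose sides are comparable to $\delta_j$ up to factors $C_n$. If $w$ vanishes on one of the two circular sides of $A_j$, the Sobolev inequality gives $\|w\|_{L^4(A_j)}^2\le C_n\delta_j\|\nabla w\|^2_{A_j}$. By H\"older's inequality,
\begin{equation}\label{prod}
\big\|(1+|b|)\,w\big\|_{S_j\cap Q'}\le C_n(1+[b])\,\|\nabla w\|_{S_j}
\end{equation}
whenever $b\in\V(Q')$ and $w\in H^1(\R^2)^2$ vanishes either in $B_1$ or outside $Q'$.

Let $\ell\doteq r\delta(\theta)$. In $\Omega'$ the distance to $\partial Q'$ is at most $\delta$ where $\delta<1$, and at most $T+r$ everywhere. It is therefore at most $(T+1)\ell$, and \eqref{hardy} in $Q'$ gives
\begin{equation}\label{hardy2}
\|\Theta/\ell^2\|_{\Omega'}+\|\nabla\Theta/\ell\|_{\Omega'}\le C\|\nabla^2\Theta\|\qquad\forall\Theta\in H^2_0(Q').
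\end{equation}

Let $\tilde\delta=\frac19\mu*\delta$, the convolution being taken in $\tau$. By \eqref{slow}, $\delta/81\le\tilde\delta\le\delta$ and $|\partial_\tau\tilde\delta|+|\partial_\tau^2\tilde\delta|\le C\delta$. Hence $|\partial_\theta\tilde\delta|\le C$ and $|\partial_\theta^2\tilde\delta|\le C/\delta$. For $c\in\R$ put
$$
\chi\doteq\sigma\big((r-1)/\tilde\delta(\theta)\big),\qquad a_c\doteq\nabla^\perp\big((y+c)\chi\big)\in\V(Q').
$$
Then $a_c=-e_1$ in $B_1$. Its gradient is supported in $\{1\le r\le1+\delta\}$ and satisfies $|\nabla a_c|\le C(1+|c|)\delta^{-2}$. In particular $[a_0]\le C$, and for every weight $W=W(\theta)$,
\begin{equation}\label{ac}
\|W\nabla a_c\|^2\le C(1+|c|)^2\int_0^{2\pi}W^2\delta^{-3}\,d\theta=C(1+|c|)^2\int_0^\Lambda W^2\delta^{-2}\,d\tau .
\end{equation}

\emph{Step 2: a solution in $\Omega'$.} For $M\ge[a_0]$, consider the nonempty closed set
$$
\mathcal K\doteq\{b\in\V(Q'):\ b=-e_1\text{ in }B_1,\ [b]\le M\}.
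$$
Given $b\in\mathcal K$, the Lax-Milgram theorem provides a unique $v=\mathcal Tb\in a_0+\V(\Omega')$ such that
$$
(\nabla v,\nabla\varphi)_{L^2}=\lambda\beta(e_1+b,\varphi,v)\qquad\forall\varphi\in\V(\Omega').
$$
Let $W(\theta)>0$ vary by at most a factor $2$ on each $I_j$. By \eqref{prod}, if $\lambda$ is small in terms of $n$ and $M$, then
\begin{equation}\label{small}
|(\nabla v,\nabla\varphi)_{L^2}|\le\tfrac18\|W\nabla v\|\,\|W^{-1}\nabla\varphi\|\qquad\forall\varphi\in\V(\Omega').
\end{equation}
We claim that $[v]\le C$, with $C$ independent of $n$ and $M$.

Write $v=\nabla^\perp\psi$ with $\psi\in H^2_0(Q')$, so that $\psi=y+c$ in $B_1$ for some $c\in\R$. We first bound $c$, which determines the flux through the gaps. Taking $W=1$ and $\varphi=v-a_0$ in \eqref{small} gives $\|\nabla v\|\le3\|\nabla a_0\|$. On each ray, the one-dimensional trace inequality reads
$$
\delta^{-3}(\sin\theta+c)^2\le C\int_1^{1+\delta}\big(\delta^{-4}\psi^2+\delta^{-2}\psi_r^2\big)\,dr .
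$$
Integrating in $\theta$ and using \eqref{hardy2} and \eqref{ac}, we find
$$
\int_0^{2\pi}\delta^{-3}(\sin\theta+c)^2\,d\theta\le C\|\nabla v\|^2\le C\int_0^{2\pi}\delta^{-3}\,d\theta .
$$
Therefore $|c|\le C$.

Next, fix $j$. For $0<\alpha\le\frac15$ take
$$
W\doteq\Big(1+\frac{\alpha^2\Lambda^2}{\pi^2}\sin^2\frac{\pi(\tau-\tau_j)}\Lambda\Big)^{-3}.
$$
Then $|\partial_\tau\log W|\le3\alpha$ and $|\partial^2_\tau\log W|\le C\alpha$. Thus $W$ is admissible in \eqref{small}, and
$$
|\nabla\log W|\le C\alpha/\ell,\qquad|\nabla^2\log W|\le C\alpha/\ell^2\qquad\text{in }\Omega'.
$$
Let $\psi_0=\psi-(y+c)\chi$, which vanishes in $B_1$. Put $\Theta=W\psi_0\in H^2_0(Q')$ and $\varphi=\nabla^\perp(W^2\psi_0)\in\V(\Omega')$. By the Leibniz rule and \eqref{hardy2},
$$
\|W\nabla^2\psi_0-\nabla^2\Theta\|+\|W^{-1}\nabla^2(W^2\psi_0)-\nabla^2\Theta\|\le C\alpha\|\nabla^2\Theta\| .
$$
We fix the absolute constant $\alpha$ so that $C\alpha\le\frac14$ here. Since $v-a_c=\nabla^\perp\psi_0$, this and \eqref{small} yield
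$$
\tfrac7{16}\|\nabla^2\Theta\|^2\le\big(\nabla(v-a_c),\nabla\varphi\big)_{L^2}\le\tfrac54\Big(\tfrac18\|W\nabla v\|+\|W\nabla a_c\|\Big)\|\nabla^2\Theta\| .
$$
Hence $\|W\nabla(v-a_c)\|\le\frac54\|\nabla^2\Theta\|\le\frac12\|W\nabla v\|+4\|W\nabla a_c\|$, and so $\|W\nabla v\|\le10\|W\nabla a_c\|$.

We have $W\ge\frac18$ on $I_j$, and $W\le C(1+|\tau-\tau_j|)^{-6}$ for $|\tau-\tau_j|\le\Lambda/2$. By \eqref{ac} and \eqref{slow},
$$
\|\nabla v\|^2_{S_j}\le C\delta_j^{-2}\int_\R\frac{(1+2|t|)^4}{(1+|t|)^{12}}\,dt\le C\delta_j^{-2}.
$$
This proves the claim.

We can now fix $M$ as an absolute constant such that $\mathcal T(\mathcal K)\subset\mathcal K$ when $\lambda$ is small in terms of $n$. For $b,b'\in\mathcal K$, the difference $w=\mathcal Tb-\mathcal Tb'$ satisfies, by \eqref{prod},
$$
\|\nabla w\|^2=\lambda\beta(b-b',w,\mathcal Tb)\le C_n\lambda\|\nabla(b-b')\|\,\|\nabla w\| .
$$
So, for $\lambda$ small in terms of $n$, the map $\mathcal T$ is a contraction. Its fixed point $v^*=\nabla^\perp\psi^*$ satisfies
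\begin{equation}\label{vstar}
[v^*]\le M,\qquad\mathcal R(v^*;\varphi)=0\quad\forall\varphi\in\V(\Omega').
\end{equation}

\emph{Step 3: the cut-off.} If $S_j$ meets $\Omega'\setminus B_2$, then $\delta=1$ somewhere on $I_j$. In that case $\delta\ge\frac19$ on $I_j$, and $I_j$ subtends an angle of at least $\frac1{18}$. There are at most $36\pi$ such arcs, so \eqref{vstar} gives $\|\nabla v^*\|_{\R^2\setminus B_2}\le C$. Hence, for some $t\in\{4T,4^2T,\dots,4^nT\}$, the annulus $E=\{t<r<4t\}$ satisfies
$$
\|\nabla v^*\|_E\le C/\sqrt n .
$$
The container lies in a half-plane whose boundary is at distance less than $T$ from the origin. Thus at least one third of each circle in $E$ lies outside $Q$, and the Poincar\'e inequality on these circles gives
\begin{equation}\label{circ}
t^{-2}\|\Phi\|_E+t^{-1}\|\nabla\Phi\|_E\le C\|\nabla^2\Phi\|_E\qquad\forall\Phi\in H^2_0(Q).
\end{equation}
We define
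$$
\zeta\doteq\nabla^\perp\big(\vartheta(z/2t)\,\psi^*\big)\in\V(Q')\subset\V(Q).
$$
This field equals $v^*$ in $B_{2t}$ and vanishes outside $B_{4t}\subset B_L$. By \eqref{circ}, $\|\nabla\zeta\|_E\le C/\sqrt n$, and therefore $[\zeta]\le C$.

Let $\varphi=\nabla^\perp\Phi\in\V(\Omega)$. By \eqref{prod},
\begin{equation}\label{end1}
\lambda|\beta(\varphi,\varphi,\zeta)|\le C_n\lambda\|\nabla\varphi\|^2 .
\end{equation}
Split $\varphi=\varphi'+\varphi''$, with $\varphi'=\nabla^\perp(\vartheta(z/t)\Phi)$. The field $\varphi'$ belongs to $\V(\Omega')$ and is supported in $B_{2t}$, so $\mathcal R(\zeta;\varphi')=0$ by \eqref{vstar}. The field $\varphi''$ vanishes in $B_t$, and $\|\nabla\varphi''\|\le C\|\nabla\varphi\|$ by \eqref{circ}. Using the Sobolev inequality in $E$ for $\zeta$, we obtain
\begin{equation}\label{end2}
|\mathcal R(\zeta;\varphi)|\le\Big(\|\nabla\zeta\|_E+\lambda\big\|(1+|\zeta|)\zeta\big\|_E\Big)\|\nabla\varphi''\|\le\Big(\frac C{\sqrt n}+C_n\lambda\Big)\|\nabla\varphi\| .
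\end{equation}
We choose $n$ so that $C/\sqrt n\le\varepsilon_0/2$ in \eqref{end2}. Then $n$, $L$ and all the constants $C_n$ are absolute. If $\lambda\le1/L$ is below a suitable absolute constant, then $\zeta$ vanishes outside $B_{1/\lambda}$, and \eqref{end1} and \eqref{end2} give \eqref{hyp}.
\end{proof}

\subsection{The uniqueness threshold}

We can now answer the question raised in the Introduction.

\begin{theorem}\label{main}
There is an absolute constant $\lambda_0>0$ with the following property. For every bounded convex open set $Q\supset\overline{B_1}$ and all $U,\eta>0$ with $U/\eta\le\lambda_0$, problem \eqref{ns} has exactly one weak solution. If $Q$ is symmetric about the $x$-axis, then
\begin{equation}\label{sym}
u_1(x,-y)=u_1(x,y),\qquad u_2(x,-y)=-u_2(x,y),\qquad p(x,-y)=p(x,y).
\end{equation}
In particular, the same $\lambda_0$ applies to all channels $Q_R$ with $R\ge h>1$ and to all disks $B_R$ with $R>1$.
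\end{theorem}

\begin{proof}
Existence was recalled after \eqref{weak}, and uniqueness follows from Theorems \ref{crit} and \ref{ext}. If $Q$ is symmetric, the reflection of a solution is again a solution, which gives \eqref{sym} for $u$. The function $p(x,y)-p(x,-y)$ is then constant and odd in $y$, hence zero.
\end{proof}

We have not computed $\lambda_0$. For channels, a small change in the proof of \cite[Theorem 4.1]{GSW} gives a bound that is explicit and independent of $R$, although it still depends on $h$. Let $\Omega_R=Q_R\setminus\overline{B_1}$. By \cite[Theorem 2.1]{GSW},
\begin{equation}\label{sob}
\mathcal S\|w\|^2_{L^4}\le\|\nabla w\|^2\qquad\forall w\in H^1_0(\Omega_R)^2,\qquad\text{where }\ \mathcal S\doteq\frac\pi{2h}\sqrt{\frac{3\pi}2}.
\end{equation}

\begin{proposition}\label{explicit}
Let $\Psi\in H^1(\Omega_h)^2$ be solenoidal, equal to $(U,0)$ on the boundary of the square $Q_h$, and zero on $\partial B_1$. If
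$$
3\|\nabla\Psi\|_{\Omega_h}+\sqrt{\mathcal S}\,\|\Psi\|_{L^4(\Omega_h)}<\eta\mathcal S,
$$
then \eqref{ns} has a unique weak solution in $\Omega_R$ for every $R\ge h$.
\end{proposition}

\begin{proof}
Extend $\Psi$ by $(U,0)$ to $\Omega_R$. Put $a=\|\nabla\Psi\|_{\Omega_h}/(\eta\mathcal S)$ and $b=\|\Psi\|_{L^4(\Omega_h)}/(\eta\sqrt{\mathcal S})$, so that $3a+b<1$. For a solution $u$, let $X=\|\nabla(u-\Psi)\|_{\Omega_R}/(\eta\mathcal S)$. We test the equation with $u-\Psi$ and use \eqref{sob}. Since $\nabla\Psi$ vanishes outside $\Omega_h$, we get $X\le a+aX+ab$. Now $a(1+b)<a(2-3a)\le(1-a)^2$, so $X+a<1$ and $\|\nabla u\|_{\Omega_R}<\eta\mathcal S$. The difference $w$ of two solutions satisfies $\eta\|\nabla w\|^2\le\mathcal S^{-1}\|\nabla u\|_{\Omega_R}\|\nabla w\|^2$, and so it vanishes.
\end{proof}

With the extension and the constants $\mathcal B_1,\mathcal B_2$ of \cite[Theorem 4.2]{GSW}, the hypothesis of Proposition \ref{explicit} becomes $U/\eta<\mathcal S/(3\sqrt{\mathcal B_1}+\sqrt{\mathcal S}\sqrt[4]{\mathcal B_2})$, where $\mathcal B_2$ is evaluated at $R=h$.

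\begin{remark}\label{rem1}
The rate $R^{-1/4}$ in \cite{GSW} is optimal for the criterion used there, but Theorem \ref{main} shows that it is not a property of the flow. Moreover, by \cite[Theorem 3.1]{GSW}, the minimizers for the embedding $H^1_0(\Omega_R)\subset L^4(\Omega_R)$ are not even in $x$ when $R$ is large. For $\lambda\le\lambda_0$, the flow in the same domains is unique and satisfies \eqref{sym}. Thus, at these Reynolds numbers, lengthening the channel breaks the symmetry of the Sobolev minimizers but never produces a second stationary flow.
\end{remark}

\begin{remark}\label{rem2}
All the constants in the proof of Theorem \ref{main} are effective, but the resulting $\lambda_0$ is very small. For moderate values of $R$ and $h$, the explicit bounds above and in \cite{GSW} should be preferred. We do not determine the best value of $\lambda_0$, and we do not prove that uniqueness fails for large $\lambda$. Non-convex and unbounded containers are not covered. In particular, the exterior uniqueness theorem of \cite{KR1} is neither used nor contained in our result.
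\end{remark}

\end{document}
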